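\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Large Stable Minimal Spheres from Interlaced Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

All metrics below are smooth, and the space of metrics carries the $C^2$-topology. Our purpose is to give a short proof of the following theorem of J. Kramer \cite{Kra}.

\begin{theorem}\label{main}
Every three-manifold $M$ admits a nonempty open set $\mathcal U$ of metrics such that, for each $g\in\mathcal U$, the manifold $(M,g)$ contains stable embedded minimal two-spheres of arbitrarily large area.
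\end{theorem}

The corresponding statement for tori is due to T. H. Colding and W. P. Minicozzi II \cite{CM99}, who asked about spheres in \cite{CM04}. Higher genus was treated by B. Dean \cite{Dea}. Those proofs minimize area among incompressible surfaces. The difficulty in genus zero is that a minimizing sequence of complicated spheres may break into many simple ones.

Kramer controls this breaking. He distinguishes a family of spheres by a computation in $\pi_2$ and analyzes their compressions. He then applies the existence theorem of W. Meeks III, L. Simon, and S. T. Yau \cite{MSY}, and limits the degeneration by imposing an inequality between the least areas of a torus and a sphere. Unbounded area follows from curvature estimates and a compactness argument.

Of these ingredients we keep only the existence theorem, and we let the spheres break as they please. We first produce two minimal tori that spiral around each other $n$ times but can still be separated by a sphere. Being minimal, the tori are barriers, so we can minimize the area of such a sphere in their exterior. However it breaks, one of the resulting minimal spheres still separates the tori. But \emph{any} surface that separates them has to pass between all the turns of the spiral, so its area is at least a constant times $n$.

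The construction of minimal tori in a mean convex product of a planar domain and a circle comes from \cite{CM99}. Spiralling spheres of revolution, and the use of \cite{MSY} for this problem, appear in \cite{Kra}. The conformal change in Lemma \ref{metric} is that of \cite[Proposition 1]{Dea}, and the use of minimal surfaces as barriers is standard (see \cite{MY}). The step that appears to be new is to force the area of the sphere by making it separate two interlaced minimal tori.

For related examples, in which the Morse index of minimal spheres is unbounded, see \cite{HNR}, \cite{CD}, and the recent preprint \cite{QY}. In the opposite direction, H. Choi and A. Wang \cite{CW} showed that positive Ricci curvature gives an area bound for closed embedded minimal surfaces of fixed genus.

\section{Notation}

We write $S^1=\R/2\pi\Z$, $X^\circ$ for the interior of $X$, and $|\Sigma|$ for the area of $\Sigma$. A \emph{surface} is smooth, closed, and embedded, but need not be connected. A connected surface in $\R^3$ is two-sided and has two complementary components. It \emph{separates} two sets if they lie in different components.

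A \emph{domain} is a compact connected three-dimensional submanifold $N\subset\R^3$ with smooth boundary. Given any metric on $N$, let $H$ be the mean curvature of $\partial N$, that is, the tangential divergence of the outward unit normal. We call $N$ \emph{mean convex} if $H\geq0$ and \emph{strictly mean convex} if $H>0$. An \emph{isotopy} of $N$ is a smooth family of diffeomorphisms $\psi_t$, $0\le t\le1$, which starts at the identity and fixes a neighborhood of $\partial N$ pointwise.

Homology and intersection numbers are taken mod $2$. The intersection number of a surface in $N^\circ$ with a path in $N$ whose ends lie on $\partial N$ depends only on the class of the surface in $H_2(N)$.

\section{Construction of the Tori}\label{construction}

Identify $\{z\in\C:|z|\leq6\}\times S^1$ with a solid torus of revolution in $\R^3$ by
\[
(z,\theta)\longmapsto\big((7+\re z)\cos\theta,\ (7+\re z)\sin\theta,\ \im z\big).
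\]
It lies in the interior of the closed ball $B$ of radius $14$ about the origin. Let $P$ be the annulus $\{1\leq|z|\leq6\}$ with the four open disks of radius $1/4$ about $\pm2i$ and $\pm5i$ removed. Choose a smooth closed convex disk $E^+\subset\{1<|z|<6,\ \im z>0\}$ whose interior contains the closures of the two upper disks, and let $E^-=-E^+$. Put
\[
Q=P\times S^1,\qquad V^\pm=E^\pm\times S^1,\qquad T^\pm=\partial V^\pm\subset Q^\circ.
\]
We will use three properties of this configuration.

\begin{enumerate}
\item[(a)] \emph{Every sphere in $Q^\circ$ bounds a ball in $Q^\circ$, and $\pi_1(T^\pm)\to\pi_1(Q)$ is injective.} The first statement holds because $Q^\circ$ is covered by $\R^3$. The second holds because $\partial E^\pm$ is nontrivial in the free group $\pi_1(P)$.

\item[(b)] \emph{The classes of $T^+$ and $T^-$ in $H_2(Q)$ are nonzero and distinct.} Indeed, a path in $Q$ from the hole at $\pm5i$ to $\{|z|=6\}$ has intersection number $1$ with $T^\pm$ and $0$ with $T^\mp$.

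\item[(c)] \emph{Some sphere $S\subset B^\circ$ separates $V^+$ from $V^-$.} Indeed, $V^+$ lies in the open upper half of $B$, and $V^-$ in the open lower half.
\end{enumerate}

Choose a smooth function $\chi$ with $\chi=0$ on $[0,3]$, $\chi'>0$ on $(3,4)$, and $\chi=1$ on $[4,6]$. The twist
\[
\tau(z,\theta)=\big(e^{2\pi i\chi(|z|)}z,\ \theta\big)
\]
extends by the identity to a diffeomorphism of $B$ that preserves $Q$. Our interlaced tori are $\tau^{-n}(T^\pm)$. We measure their interlacing along the \emph{radial segments}
\[
c_{\phi,\theta}(r)=(re^{i\phi},\theta),\quad 1\leq r\leq6,\qquad\text{where }|\phi|<\pi/4,\ \theta\in S^1.
\]
These lie in $Q$ and have their ends on $\partial Q$ (see Figure \ref{spiral}).

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.5]
\draw (0,0) circle (6);
\draw (0,0) circle (1);
\foreach \y in {-5,-2,2,5} {\draw (0,\y) circle (.25);}
\draw[very thick] (0,2.25) -- plot[domain=0:1,samples=200] ({90-720*\x}:{3+\x}) -- (0,4.75);
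\draw[very thick,gray,rotate=180] (0,2.25) -- plot[domain=0:1,samples=200] ({90-720*\x}:{3+\x}) -- (0,4.75);
\draw[dashed] (1,0) -- (6,0);
\end{tikzpicture}
\caption{The cross section $P$ and a radial segment (dashed). The cross sections of $\tau^{-2}(V^\pm)$ are neighborhoods of the two spirals together with the holes at their ends.}\label{spiral}
\end{center}
\end{figure}

\begin{proposition}\label{alternate}
Let $c$ be a radial segment and $n\geq1$. Suppose that a path $\gamma$ is homotopic in $Q$, with fixed endpoints, to $\tau^n\circ c$. Then there are parameters $r_1<\dots<r_{2n}$ such that $\gamma(r_j)\in V^+$ for odd $j$ and $\gamma(r_j)\in V^-$ for even $j$.
\end{proposition}

\begin{proof}
The annuli $A^\pm=\{\pm is:9/4\leq s\leq19/4\}\times S^1$ are disjoint and properly embedded in $Q$, and they miss the endpoints of $\gamma$. Each $A^\pm$ is a compact subset of the interior of $V^\pm$. By uniform approximation, it therefore suffices to assume that $\gamma$ is smooth and transverse to the annuli, and to find $2n$ alternating crossings of $A^+$ and $A^-$.

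Associate a word to a transverse path by writing $x^{\pm1}$ at each crossing of $A^+$ and $y^{\pm1}$ at each crossing of $A^-$, with exponent $+1$ when $\arg z$ is increasing. The value of this word in the free group $\langle x,y\rangle=\pi_1(S^1\vee S^1)$ is invariant under homotopy with fixed endpoints. Indeed, it is the class of the image of the path under the map $Q\to S^1\vee S^1$ that sends thin product neighborhoods of $A^+$ and $A^-$ around the two circles and everything else to the base point.

Along $\tau^n\circ c$, the argument of $z$ increases from $\phi$ to $\phi+2\pi n$ while $3\le|z|\le4$, and is otherwise constant. The word of this path is thus $(xy)^n$, which is reduced. Hence the word of $\gamma$ can be turned into $(xy)^n$ by cancelling letters, and so contains $(xy)^n$ as a subsequence.
\end{proof}

\section{Compression and Meeks-Simon-Yau}

Let $F$ be a surface in the interior of a domain $N$, and let $\Delta\subset N^\circ$ be an embedded disk that meets $F$ transversally and exactly in $\partial\Delta$. To \emph{compress} $F$ along $\Delta$ is to replace a thin annulus around $\partial\Delta$ in $F$ by two parallel copies of $\Delta$ and round the corners. We allow $\partial\Delta$ to bound a disk in $F$. Compression preserves the homology class, and it turns a sphere into two spheres.

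Our one analytic tool is the general existence theorem for area minimization in an isotopy class \cite[Theorem 1, Remark 3.27, and \S6]{MSY}; see also \cite[Theorem 3.3]{Sou} and the comments following it. We need the following part of it. Minimal boundary components are allowed.

\begin{theorem}[Meeks-Simon-Yau]\label{msy}
Let $N$ be a domain with a metric in which it is mean convex, and let $F\subset N^\circ$ be a surface that is not null-homologous in $N$. Then there are disjoint connected minimal surfaces $\Sigma^{(1)},\dots,\Sigma^{(R)}\subset N$, and a surface $F'$ obtained from $F$ by finitely many isotopies and compressions, such that:
\begin{enumerate}
\item each $\Sigma^{(j)}$ either is a component of $\partial N$, or lies in $N^\circ$ and is stable;
\item each component of $F'$ either is null-homologous in $N$, or is a parallel copy of some $\Sigma^{(j)}$.
\end{enumerate}
\end{theorem}

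Parallel copies are slices $\Sigma^{(j)}\times\{t\}$ of disjoint product neighborhoods of the $\Sigma^{(j)}$. In \cite{MSY} the other components of $F'$ have arbitrarily small area, which makes them null-homologous by the isoperimetric inequality. We apply the theorem once to tori and once to spheres.

\begin{corollary}\label{tori}
Give $Q$ a metric in which it is strictly mean convex, and let $n\ge1$. Then some isotopy of $Q$ carries $F=\tau^{-n}(T^+\cup T^-)$ to a minimal surface.
\end{corollary}

\begin{proof}
The two tori of $F$ inherit (a) and (b), so Theorem \ref{msy} applies. We claim that at each stage between $F$ and $F'$, the surface consists of spheres and a pair of tori isotopic to $F$. Isotopies and compressions of spheres preserve this property. Suppose that one of the tori, $T$, is compressed along $\Delta$. By (a), the curve $\partial\Delta$ bounds a disk $\Delta'\subset T$, and $\Delta\cup\Delta'$ bounds a ball in $Q^\circ$. Both $T\setminus\Delta'$ and the other torus miss this ball, since each is connected, misses its boundary, and contains a loop that is essential in $Q$. Pushing $\Delta'$ across the ball shows that the compression changes the pair of tori by an isotopy and adds a sphere. This proves the claim.

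By (b), the two tori of $F'$ are parallel copies of two different surfaces $\Sigma^{(j)}$. These lie in $Q^\circ$, because no component of $\partial Q$ is minimal. A last isotopy moves the tori onto them.
\end{proof}

\begin{corollary}\label{sphere}
Let $N$ be a mean convex domain, none of whose boundary components is a minimal sphere. If two components of $\partial N$ are separated by a sphere $F\subset N^\circ$, then they are separated by a stable minimal sphere in $N^\circ$.
\end{corollary}

\begin{proof}
Join the two components by a path $\delta$ in $N$. A sphere in $N^\circ$ separates them exactly when its intersection number with $\delta$ is $1$. In particular $F$ is not null-homologous. The surface $F'$ given by Theorem \ref{msy} is a union of spheres and is homologous to $F$, so one of its components has intersection number $1$ with $\delta$. This component is not null-homologous, so it is parallel to some $\Sigma^{(j)}$. Then $\Sigma^{(j)}$ is a minimal sphere, hence lies in $N^\circ$ and is stable. It too has intersection number $1$ with $\delta$.
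\end{proof}

\section{Minimal Spheres}

\begin{lemma}\label{large}
Let $g$ be a metric on $B$ in which both $B$ and $Q$ are strictly mean convex. There is $\kappa>0$ such that, for every $n\geq1$, $B^\circ$ contains a stable embedded minimal sphere $\Sigma_n$ with $|\Sigma_n|\geq(2n-1)\kappa$.
\end{lemma}

\begin{proof}
Extend the isotopy $\psi_t$ of Corollary \ref{tori} to $B$ by the identity, and put $h=\psi_1\circ\tau^{-n}$. The domain
\[
N=B\setminus h(V^+\cup V^-)^\circ
\]
is bounded by the sphere $\partial B$, on which $H>0$, and the two minimal tori $h(T^\pm)$. So $N$ is mean convex. By (c), the sphere $h(S)\subset N^\circ$ separates the two tori. Corollary \ref{sphere} gives a stable minimal sphere $\Sigma_n\subset N^\circ$ that separates them, and hence separates $h(V^+)$ from $h(V^-)$.

Let $c$ be a radial segment. The paths $\tau^n\circ\psi_t^{-1}\circ c$ form a homotopy in $Q$, with fixed endpoints, from $\tau^n\circ c$ to $h^{-1}\circ c$. By Proposition \ref{alternate}, the segment $c$ makes $2n$ alternating visits to $h(V^+)$ and $h(V^-)$. Between consecutive visits it must meet $\Sigma_n$. Thus the interior of every radial segment contains at least $2n-1$ points of $\Sigma_n$.

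Define $p:Q\to S^1\times S^1$ by $p(z,\theta)=(\arg z,\theta)$. Let $L$ be the maximum of the operator norm of $dp$ with respect to $g$ and $d\phi^2+d\theta^2$; it does not depend on $n$. The radial segments are the fibers of $p$ over $(-\pi/4,\pi/4)\times S^1$, a set of area $\pi^2$. The area formula for the restriction of $p$ to $\Sigma_n\cap Q^\circ$ gives
\[
L^2\,|\Sigma_n|\ \geq\ \int_{S^1\times S^1}\#\big(\Sigma_n\cap Q^\circ\cap p^{-1}(\phi,\theta)\big)\,d\phi\,d\theta\ \geq\ (2n-1)\pi^2 .
\]
We may therefore take $\kappa=\pi^2/L^2$.
\end{proof}

\begin{lemma}\label{metric}
Embed $B$ in the interior of a three-manifold $M$. The metrics on $M$ in which both $B$ and $Q$ are strictly mean convex form a nonempty open set $\mathcal U$.
\end{lemma}

\begin{proof}
The mean curvature of a fixed compact surface depends continuously on the metric and its first derivatives. So $\mathcal U$ is open, even in the $C^1$-topology.

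Now let $g_0$ be any metric on $M$. Since $\partial B$ and $\partial Q$ are disjoint, there is a smooth compactly supported function $f$ that vanishes on both and has outward normal derivative $1$ along both. Replacing $g_0$ by $e^{2\lambda f}g_0$ changes their mean curvature from $H$ to $H+2\lambda$. This is positive for a large constant $\lambda$, so $\mathcal U$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Embed $B$ in a coordinate chart in the interior of $M$, and let $\mathcal U$ be the nonempty open set of Lemma \ref{metric}. For each $g\in\mathcal U$, Lemma \ref{large} gives stable embedded minimal two-spheres $\Sigma_n\subset(M,g)$ with $|\Sigma_n|\to\infty$.
\end{proof}

\end{document}
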